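\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rt}{\widetilde{R}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\mult}{mult}

\title[The distance of bivariate bicycle codes]{Closed formulas, undecidability and the distance of bivariate bicycle codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two coprime Laurent polynomials over $\F_2$ define a topological quantum code, a bivariate bicycle code, on every $L\times L$ torus. The number of logical qubits is a periodic function of $L$. We show that the distance has no comparable description. We construct one pair of polynomials for which the distance on tori of side $n\ell$, with $\ell$ coprime to a fixed modulus, is $c\ell$ or $c\ell+2$ according to whether or not $\ell$ has a prime factor congruent to $3$ modulo $4$. In particular the distance is not eventually quasi-polynomial.

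The same construction shows that it is undecidable whether a proposed linear formula for the distance is correct. Both results come from making logical operators of minimum weight carry out computations.
\end{abstract}

\maketitle

\section{Introduction}

Determining the minimum distance is the central difficulty in the study of bivariate bicycle codes. These quantum codes became leading candidates for fault-tolerant memory through the work of Bravyi, Cross, Gambetta, Maslov, Rall and Yoder \cite{BCGMRY}. A code is specified by two polynomials $f,g\in\F_2[x^{\pm1},y^{\pm1}]$ and a torus. Fixing the polynomials and enlarging the torus gives a family of codes with checks of constant weight, and one would like to read off the parameters of the whole family from $f$ and $g$. As in \cite{LLSC}, we allow arbitrary polynomials, so that these are the two-block codes of \cite{LinPryadko} over products of two cyclic groups. The codes in \cite{BCGMRY} use trinomials.

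For the number of logical qubits this problem is solved. If $f$ and $g$ are coprime, which is the condition for the code to be topological, then this number is a periodic function of the sides of the torus, computable by Gr\"obner bases \cite{CLZ,LLSC}. Much more is known about the structure of such codes. Every translation-invariant topological stabilizer code on qubits in the plane becomes a stack of toric codes after a local Clifford circuit \cite{Bombin,Haah}, and the distance $d_{f,g}(L)$ on the $L\times L$ torus is $O(L)$ \cite{BravyiTerhal}.

Local circuits preserve the distance only up to a constant factor, however, and no general formula for it is known. Postema and Kokkelmans \cite{PK} point out that the exact trade-off between the parameters is unknown and that tight distance bounds are hard to obtain. There are lattice bounds for binomials \cite{AGS}, and algebraic bounds and decompositions in greater generality \cite{RD,SCM}, but exact values are mostly found one torus at a time, for example by integer programming \cite{BCGMRY,LLSC}.

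In this paper we settle, in the negative, the problem of finding a closed formula for the distance of an arbitrary family. We interpret `closed formula' in the sense suggested by the toric code, where the distance is $L$, and by the periodicity of the number of logical qubits: a polynomial on each residue class, for all large $L$. This precise formulation is ours. Our main result is the following.

\begin{theorem}\label{thm:main}
There are coprime $f,g\in\F_2[x^{\pm1},y^{\pm1}]$ and positive integers $n,c,q$ such that, for every $\ell>1$ coprime to $q$,
\[
d_{f,g}(n\ell)=\begin{cases} c\ell & \text{if $\ell$ has a prime factor congruent to $3$ modulo $4$,}\\ c\ell+2 & \text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:noformula}
For these polynomials,
\begin{itemize}
\item[(i)] the function $d_{f,g}$ is not eventually quasi-polynomial,
\item[(ii)] its graph is not semilinear, so it is not definable in Presburger arithmetic,
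\item[(iii)] the series $\sum_L d_{f,g}(L)z^L$ has the unit circle as a natural boundary, so it is not rational, algebraic or D-finite.
\end{itemize}
\end{corollary}

One might still hope to certify a formula in the families that have one. This is not possible either.

\begin{theorem}\label{thm:undecidable}
No algorithm decides, given coprime $f,g\in\F_2[x^{\pm1},y^{\pm1}]$ and positive integers $n,c,q$, whether $d_{f,g}(n\ell)=c\ell+2$ for all $\ell>1$ coprime to $q$.
\end{theorem}

Each individual distance is computable, so there is no computable bound on the number of tori that must be checked before such a formula can be trusted. Since bivariate bicycle codes with coprime polynomials are two-dimensional translation-invariant topological CSS codes, both theorems apply to that wider class.

The theorems follow from three effective translations:
\begin{itemize}
\item[(1)] from an energy on integer height functions to the distance of a code (Theorem \ref{thm:code}),
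\item[(2)] from a system of three colliding signals to such an energy (Theorem \ref{thm:heights}),
\item[(3)] from a program with one register to such a system (Theorem \ref{thm:simulation}).
\end{itemize}
The lightest logical operators of the resulting code wind three times around the torus, and so appear as three strands. Reading the horizontal coordinate as time, the strands move in straight lines. A change of direction costs extra weight, which is recovered through cancellation exactly when another strand makes a matching change at the same place. The separation of the strands stores an unbounded integer.

The closest earlier hardness results that we know concern finite instances: computing the distance of a general stabilizer code is NP-hard \cite{KK}, as is minimum-weight decoding of the colour code and the surface code \cite{GWK}. Our codes are fixed and translation-invariant, and the only input is the size. In this respect the results are closer to those of Gottesman and Irani \cite{GI} and Cubitt, P\'erez-Garc\'ia and Wolf \cite{CPW} on general Hamiltonians. Those constructions impose freely chosen local rules, whereas here only two linear checks and the Hamming weight are available. We borrow signal machines from Durand-Lose \cite{DL} and the encoding of counters by prime powers from Minsky \cite{Minsky} and Conway \cite{Conway}. We also use the observation, called topological frustration in \cite{CLZ}, that the size of the torus can exclude some anyons from forming logical operators.

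Our polynomials are computable but have very large weight, and we prove nothing about trinomials. The irregularity we exhibit is an additive constant, so it does not rule out a formula for the leading term of the distance.

\section{Preliminaries}

\subsection{Bivariate bicycle codes}

Let $R=\F_2[x^{\pm1},y^{\pm1}]$ and $R_L=R/(x^L-1,y^L-1)$. We identify the monomial $x^ay^b$ with the point $(a,b)$, and a polynomial with its set of monomials. The \emph{weight} $|p|$ is the size of this set. The \emph{column} $p[i]$ is the coefficient of $x^i$, a polynomial in $y$.

\begin{definition}
Let $f,g\in R$. A pair $(u,w)\in R_L^2$ is a \emph{cycle} if $fu+gw=0$, and a \emph{boundary} if it equals $(ga,fa)$ for some $a\in R_L$. The \emph{distance} $d_{f,g}(L)$ is the least weight $|u|+|w|$ of a cycle that is not a boundary. We set $d_{f,g}(L)=0$ if there is no such cycle.
\end{definition}

Cycles are the $Z$-type operators commuting with all checks, and boundaries are the $Z$-type stabilizers. Exchanging the two blocks and inverting $x$ and $y$ exchanges the $X$- and $Z$-type operators. Hence $d_{f,g}(L)$ is the usual distance of the code \cite{BCGMRY}.

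\subsection{Height models}

Let $A$ be $\Z$ or $\Z/N\Z$. For $a\in A$, let $\|a\|$ be the least absolute value of an integer representing $a$. A \emph{height function} is a map $h\colon\Z\to A$, $j\mapsto h_j$. Its \emph{steps} are
\[\delta_j=h_j-h_{j-3},\]
and its three \emph{strands} are its restrictions to the residue classes modulo $3$. Let $v_h$ be the formal sum $\sum_{j\in\Z}x^jy^{h_j}$. For $p\in R$ the product $pv_h$ is defined, and its columns
\[(pv_h)[j]=\sum_{x^ay^b\in p}y^{h_{j-a}+b}\in\F_2[A]\]
have weight at most $|p|$.

Given $p_1,\dots,p_B\in R$ and a positive integer $C$, the \emph{energy} of a height function $h$ of period $\ell$ is
\[
E(h)=\sum_{j=1}^{\ell}\Big(\min(\|\delta_j\|,C)+\sum_{b=1}^B\big|(p_bv_h)[j]\big|\Big).
\]
Periods need not be minimal. When $A=\Z$, we write $E^*(h)$ for the same sum with $|\delta_j|$ in place of $\min(\|\delta_j\|,C)$.

\begin{definition}
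A \emph{height model} consists of $p_1,\dots,p_B$ and $C$ as above, together with integers $c_0,N_0\geq0$, such that $E(h)\geq c_0\ell$ for all $\ell\geq1$, all $N\geq N_0$ and all $h\colon\Z\to\Z/N\Z$ of period $\ell$. Its \emph{excess} is
\[\ex(\ell)=\min\{E^*(h)-c_0\ell : h\colon\Z\to\Z\text{ has period }\ell\}.\]
\end{definition}

Reducing $h$ modulo a large $N$ shows that $\ex(\ell)\geq0$.

\subsection{Signal machines}

We use a nondeterministic version of the model of \cite{DL}, with exactly three signals present at any time. The first coordinate of $\Z^2$ is time.

\begin{definition}
A \emph{signal machine} has a finite set $\Phi$ of \emph{types}, each with a slope $\alpha_\varphi\in\Z$, and a finite non-empty set of \emph{rules}. A rule has the form $(\varphi_1,\varphi_2)\to(\psi_1,\psi_2)$ and comes with a \emph{shift} $s\in\Z^2$. Some rules may be \emph{marked}. A \emph{signal} is a type $\varphi$ together with a line of slope $\alpha_\varphi$ through a point of $\Z^2$.
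\end{definition}

\begin{definition}
A \emph{run} consists of signals $S_m^i$, for $m\in\Z$ and for \emph{tracks} $i\in\Z/3\Z$, and a \emph{collision} for each $m\in\Z$. The $m$th collision is a point $z_m\in\Z^2$, a rule as above, and two distinct tracks $i_1,i_2$. We require that
\begin{itemize}
\item[(i)] the times of the points $z_m$ strictly increase;
\item[(ii)] for $\nu=1,2$, the signal $S_{m-1}^{i_\nu}$ has type $\varphi_\nu$ and passes through $z_m$, while $S_m^{i_\nu}$ has type $\psi_\nu$ and passes through $z_m+s$;
\item[(iii)] $S_m^i=S_{m-1}^i$ for the remaining track $i$.
\end{itemize}
The run has \emph{period} $\ell$ if translating by $(\ell,0)$ and renaming each track $i$ as $i+\ell$ gives the same run, up to a shift of the index $m$. Its \emph{toll} is then the number of collisions per period that use a marked rule. A run is \emph{$T$-spaced} if consecutive collision times differ by at least $T$.
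\end{definition}

\section{From height models to codes}\label{sec:code}

In this section we realise the excess of a height model as the distance of a bivariate bicycle code.

\begin{theorem}\label{thm:code}
From a height model one can compute coprime $f,g\in R$ and positive integers $n,c,q$, with $6\mid q$, such that
\[d_{f,g}(n\ell)=c\ell+\ex(\ell)\]
whenever $\ell$ is coprime to $q$ and $\ex(\ell)\leq2$.
\end{theorem}

Adding the polynomial $1$ to the list and increasing $c_0$ by one does not change the excess. Doing this once or twice, we may assume that $p_1=1$ and $\sum_bp_b(1,y)\neq0$. Put
\[K_0=\Big(2+\sum_b|p_b|\Big)\max(C,|p_1|,\dots,|p_B|).\]
Choose an odd prime $K\geq K_0+2$ such that no root of $\sum_bp_b(1,y)$ in $\overline{\F}_2^{\,*}$ has order $K$. Choose a power of two $N\geq N_0$ with $N\geq2|p_b|$ for all $b$. Let $c=K+c_0$, and define
\[
r=\sum_{i=0}^{K-1}y^{iN},\qquad f=(1+y)r,\qquad g=1+x^{3n}+(1+y)\sum_{b=1}^Bx^b\,p_b(x^n,y).
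\]
The $y$-exponents of $f$ and $g$ lie in an interval $[-\rho,\rho]$ that is independent of $n$. We take $n$ to be a power of two with $n>B$ and $n\geq(2\rho+1)(c+1)$.

The roots of $r=(1+y+\dots+y^{K-1})^N$ are the elements $\zeta\in\overline{\F}_2^{\,*}$ of order $K$, and $g(1,\zeta)\neq0$ for each of them. Also $g(x,1)=1+x^{3n}\neq0$. As $f$ involves only $y$, it follows that $f$ and $g$ are coprime. Moreover, $r$ and $g$ have finitely many common zeros $(\xi,\zeta)$ in $(\overline{\F}_2^{\,*})^2$, and each such $\xi$ has odd order greater than $1$. Let $q$ be $6$ times the product of these orders.

For the rest of the section, $\ell$ is coprime to $q$, $L=n\ell$, and $\Rt=R/(x^L-1)$. None of the elements $\xi$ satisfies $\xi^L=1$, so by the Nullstellensatz
\begin{equation}\label{eq:unit}
\text{$g$ is invertible modulo $r$ in $\Rt$.}
\end{equation}
The ring $\Rt$ is a free $\F_2[y^{\pm1}]$-module, so $r$ and $1+y$ are not zero divisors in it.

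\begin{definition}
A \emph{string} is an element $v\in\Rt$ such that $v(x,1)\neq0$ and $gv=(1+y)u$ for some, necessarily unique, $u\in\Rt$. Its \emph{cost} is $|u|+|rv|$.
\end{definition}

For a string $v$ we have
\begin{equation}\label{eq:u}
u=u_0+\sum_{b=1}^Bx^bp_b(x^n,y)\,v,\qquad\text{where }(1+y)u_0=(1+x^{3n})v.
\end{equation}

\begin{lemma}\label{lem:upper}
Every string gives a cycle in $R_L^2$ that is not a boundary and whose weight is at most the cost of the string. If $h\colon\Z\to\Z$ has period $\ell$, then $\sum_{j=1}^\ell x^{nj}y^{h_j}$ is a string of cost $K\ell+E^*(h)$.
\end{lemma}

\begin{proof}
The image of $(u,rv)$ in $R_L^2$ is a cycle. Since $K$ is odd, its second entry takes the value $v(x,1)\neq0$ at $y=1$. The second entry of a boundary vanishes at $y=1$. This proves the first statement.

For $v=\sum_j x^{nj}y^{h_j}$ we have $(1+x^{3n})v(x,1)=0$, so $v$ is a string, and $|rv|=K\ell$. By \eqref{eq:u}, the column $u[nj]$ is $(y^{h_j}+y^{h_{j-3}})/(1+y)$, of weight $|\delta_j|$. For $1\leq b\leq B$ the column $u[nj+b]$ is $(p_bv_h)[j]$, and all other columns vanish. Hence $|u|=E^*(h)$.
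\end{proof}

\begin{lemma}\label{lem:lift}
If a cycle in $R_L^2$ is not a boundary and has weight $W\leq c\ell+1$, then there is a string of cost $W$.
\end{lemma}

\begin{proof}
The cycle meets at most $W$ rows of the torus, and $L\geq(2\rho+1)W$, so it misses $2\rho$ consecutive rows. Lift it to a pair $(u,w)\in\Rt^2$ of the same weight whose $y$-exponents lie among $L-2\rho$ consecutive integers. The $y$-exponents of $fu+gw$ then lie among $L$ consecutive integers, so $fu+gw=0$ in $\Rt$.

By \eqref{eq:unit} we have $w=rv$ for some $v\in\Rt$, and cancelling $r$ gives $gv=(1+y)u$. If $v(x,1)=0$, then $v=(1+y)a$ for some $a$, and $(u,w)=(ga,fa)$ projects to a boundary. So $v$ is a string.
\end{proof}

The factor $r$ is there to make every surplus monomial of a string expensive. The next lemma exploits this.

\begin{lemma}\label{lem:fold}
Every string of cost at most $c\ell+1$ is, up to multiplication by a power of $x$, of the form $\sum_{j=1}^\ell x^{nj}y^{h_j}$ with $h\colon\Z\to\Z$ of period $\ell$.
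\end{lemma}

\begin{proof}
Let $v$ be such a string. Setting $y=1$ in $gv=(1+y)u$ shows that $v(x,1)$ is fixed by $x^{3n}$. Since $3\nmid\ell$, it is fixed by $x^n$. After multiplying by a power of $x$, we may therefore assume that every column $v[nj]$ has odd weight.

Use a bar for reduction modulo $y^N-1$. Modulo $y^{KN}-1$ we have $ry^N\equiv r$, so the reduction of $rv[i]$ modulo $y^{KN}-1$ has weight exactly $K|\bar v[i]|$. Reduction cancels monomials in pairs. Consequently
\begin{equation}\label{eq:even}
|rv[i]|-K|\bar v[i]|\quad\text{and}\quad|u[i]|-|\bar u[i]|\quad\text{are even and non-negative.}
\end{equation}

Pick one monomial $y^{h_j}$ from each column $\bar v[nj]$. This defines $h\colon\Z\to\Z/N\Z$ of period $\ell$. Put $v^*=\sum_{j=1}^\ell x^{nj}y^{h_j}$ and $D=|\bar v+v^*|$, so that $|\bar v|=\ell+D$. Let $\mathcal A$ consist of $0$, $3n$ and the $x$-exponents of the polynomials $x^bp_b(x^n,y)$. Call $i\in\Z/L\Z$ \emph{spoiled} if $\bar v[i-a]\neq v^*[i-a]$ for some $a\in\mathcal A$. At most $(2+\sum_b|p_b|)D$ indices are spoiled. At the others we apply \eqref{eq:u}, as follows.

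If $i=nj$ is not spoiled, then $\bar u[i]=\bar u_0[i]$ and $(1+y)\bar u_0[i]=y^{h_j}+y^{h_{j-3}}$. The solutions of this equation are the two arcs of $\Z/N\Z$ between $h_j$ and $h_{j-3}$, so $|\bar u[i]|\geq\|\delta_j\|$.

If $i=nj+b$ is not spoiled, with $1\leq b\leq B$, then $\bar u[i]=\bar u_0[i]+(p_bv_h)[j]$ and $(1+y)\bar u_0[i]=0$. Thus $\bar u_0[i]$ is zero or the sum of all $N$ monomials. Since $N\geq2|p_b|$, in both cases $|\bar u[i]|\geq|(p_bv_h)[j]|$.

So each summand of $E(h)$ is bounded by the weight of its own column of $\bar u$, unless that column is spoiled. This gives $|\bar u|\geq E(h)-K_0D$, and hence
\[
c\ell+1\geq|u|+|rv|\geq|\bar u|+K|\bar v|\geq c_0\ell-K_0D+K(\ell+D)\geq c\ell+2D.
\]
It follows that $D=0$ and that all the differences in \eqref{eq:even} vanish.

If $n\nmid i$, then $\bar v[i]=0$, so $rv[i]=0$ and $v[i]=0$. Since $p_1=1$, equation \eqref{eq:u} now gives $u[nj+1]=v[nj]$. Therefore
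\[|v[nj]|=|u[nj+1]|=|\bar u[nj+1]|=|\bar v[nj]|=1,\]
and $v$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:code}]
By Lemma \ref{lem:upper} there are cycles that are not boundaries, and $d_{f,g}(L)\leq c\ell+\ex(\ell)$. Suppose the inequality is strict. Then $d_{f,g}(L)\leq c\ell+1$, and Lemmas \ref{lem:lift}, \ref{lem:fold} and \ref{lem:upper} give $d_{f,g}(L)=K\ell+E^*(h)$ for some $h\colon\Z\to\Z$ of period $\ell$. This is at least $c\ell+\ex(\ell)$, a contradiction.
\end{proof}

\section{From signal machines to height models}\label{sec:heights}

In this section we construct a height model whose functions of least energy are the runs of a given signal machine.

\begin{theorem}\label{thm:heights}
From a signal machine one can compute a height model and an integer $T_0\geq1$ such that the following hold for all $\ell$ coprime to $6$.
\begin{itemize}
\item[(i)] If there is a $T_0$-spaced run of period $\ell$ and toll $t$, then $\ex(\ell)\leq2t$.
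\item[(ii)] If $\ex(\ell)\leq1$, then $\ex(\ell)=0$ and there is a run of period $\ell$ and toll $0$.
\end{itemize}
\end{theorem}

We first stretch the vertical coordinate by a factor of two. Thus all slopes are even, while shifts and collision points lie in $\Z\times2\Z$.

We choose parameters $k$, $M$, $T$ and $\Lambda$, in that order. Throughout, $A$ is $\Z$ or $\Z/N\Z$ with $N\geq N_0$. The bound $N_0$ is chosen last, so that $N_0>2C$ and reduction modulo $N$ is injective on each of the finitely many finite sets of exponents used below. All constants are computable, and independent of $N$.

\subsection{Flights and events}

A \emph{path} is a formal sum of points $x^jy^{h_j}$, one for each $j$ in a residue class modulo $3$. Its steps are defined as for a strand. Choose even integers $\theta_\varphi>0$ such that the $2|\Phi|$ numbers $3\alpha_\varphi\pm\theta_\varphi$ are distinct.

\begin{definition}
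Take a signal of type $\varphi$ and a residue $i\in\Z/6\Z$. The points of the signal whose time is congruent to $i$ are called \emph{anchors}. The corresponding \emph{flight} is the path through the anchors in which each anchor is followed by the step $3\alpha_\varphi+\theta_\varphi$ and then by the step $3\alpha_\varphi-\theta_\varphi$.
\end{definition}

Every flight is annihilated by the non-zero polynomial
\[P=\prod_{\varphi\in\Phi}(1+x^6y^{6\alpha_\varphi}).\]

\begin{definition}
Take a rule $(\varphi_1,\varphi_2)\to(\psi_1,\psi_2)$ with shift $s$, and residues $i_1,i_2,i_1',i_2'\in\Z/6\Z$ with $i_1\equiv i_1'\not\equiv i_2\equiv i_2'\pmod3$. For each such choice we introduce two new \emph{events} $e_1,e_2$, called \emph{partners}. We say that $e_1$ is \emph{marked} if the rule is. The path $\gamma_e$ of $e=e_\nu$ has three parts:
\begin{itemize}
\item[(1)] the flight of type $\varphi_\nu$ and residue $i_\nu$ whose line passes through the origin, up to its anchor with time in $[0,5]$;
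\item[(2)] $k$ or $k+1$ \emph{free points};
\item[(3)] the flight of type $\psi_\nu$ and residue $i_\nu'$ whose line passes through $s$, starting at an anchor.
\end{itemize}
The number of free points is determined by $i_\nu$ and $i_\nu'$. The \emph{steps of $e$} are the steps into and out of its free points.
\end{definition}

We write $e^*$ for the partner of $e$. The number of events does not depend on $k$. We list the free points of all the events and give them the heights $2M,2M^2,2M^3,\dots$. For $M$ large in terms of $k$, the steps of all the events are non-zero, pairwise distinct, and different from the steps of flights. Let $\Sigma\subset2\Z$ be the set of all steps of flights and events, and let $C=\max_{\sigma\in\Sigma}|\sigma|$.

\begin{definition}
A height function is \emph{legal} if the following hold at every $j$.
\begin{itemize}
\item[(L1)] $(\delta_{j-3},\delta_j)$ is a pair of consecutive steps of a flight or of some $\gamma_e$.
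\item[(L2)] If $\delta_j$ is the first step of an event $e$, then $\delta_{j-3},\dots,\delta_{j-3T}$ are the steps that precede it in $\gamma_e$.
\end{itemize}
\end{definition}

Each strand of a legal function is a concatenation of pieces of flights and of complete events, and consecutive events are separated by at least $T$ steps of a flight. Wherever the steps of an event $e$ appear, the strand agrees with a translate $z\gamma_e$, where $z\in\Z\times A$, from $T$ steps before the event until $T$ steps after it. We call $(e,z)$ an \emph{occurrence}, and its \emph{time} is that of $z$. The occurrence is \emph{matched} if $(e^*,z)$ is also an occurrence.

\subsection{Enforcing legality}

Legality concerns one strand at a time, and binomials and trinomials are enough to enforce it. Square brackets around a statement denote its truth value.

\begin{lemma}\label{lem:penalty}
One can compute a list of polynomials $p$ and an integer $c'$ such that
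\[\sum_p|(pv_h)[j]|=c'+\Pi_j(h),\qquad\Pi_j(h)\geq0,\]
for all $h$ and $j$. If $\Pi_j(h)=0$, then (L1) and (L2) hold at $j$. If $h$ is legal, then $\Pi_j(h)=0$ for all $j$.
\end{lemma}

\begin{proof}
Write $t\Sigma$ for the set of sums of $t$ elements of $\Sigma$. For $1\leq t\leq T$, $\sigma\in\Sigma$ and $\tau\in t\Sigma$, call $(t,\sigma,\tau)$ \emph{forbidden} in the following two cases:
\begin{itemize}
\item $t=1$, and the pair $(\tau,\sigma)$ is not allowed by (L1);
\item $\sigma$ is the first step of an event $e$, and $\tau$ is not the sum of the $t$ steps that precede it in $\gamma_e$.
\end{itemize}
Every $t$ appears in some forbidden triple. For each forbidden triple, put in the list the trinomial $1+x^3y^\sigma+x^{3+3t}y^{\sigma+\tau}$ and the binomials
\[1+x^3y^{\sigma'},\qquad x^3+x^{3+3t}y^{\tau'},\qquad1+x^{3+3t}y^{\tau''},\]
for all $\sigma'\in\Sigma\setminus\{\sigma\}$, $\tau'\in t\Sigma\setminus\{\tau\}$ and $\tau''\in(t+1)\Sigma\setminus\{\sigma+\tau\}$.

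Let $\Delta=h_{j-3}-h_{j-3-3t}$, and set $a_1=[\delta_j=\sigma]$, $a_2=[\Delta=\tau]$ and $a_3=[\delta_j+\Delta=\sigma+\tau]$. Any two of these conditions imply the third, so the trinomial contributes $3-2(a_1+a_2+a_3)+4a_1a_2$. The binomials contribute $2-2[\delta_j=\sigma']$, $2-2[\Delta=\tau']$ and $2-2[\delta_j+\Delta=\tau'']$. The total is a constant plus
\[4a_1a_2+2[\delta_j\notin\Sigma]+2[\Delta\notin t\Sigma]+2[\delta_j+\Delta\notin(t+1)\Sigma].\]
Let $\Pi_j(h)$ be the sum of these expressions over all forbidden triples. It vanishes for legal $h$. If it vanishes at $j$, then (L1) holds there. So does (L2), because the sums $\Delta$ for $t=1,\dots,T$ determine the $T$ preceding steps.
\end{proof}

\subsection{Detecting collisions}

We now make different strands interact. For an event $e$, let $\kappa_e=P\gamma_e$. This belongs to $R$, because $P$ annihilates flights. All the $x$-exponents of $\kappa_e$ lie in the class of $\gamma_e$ modulo $3$, and this class is different for $e$ and $e^*$. For a pair of partners $\pi=\{e,e^*\}$, put $F_\pi=\kappa_e+\kappa_{e^*}$. For events $a,a'$ and $z\in\Z\times A$, define
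\[
W_a=\sum_\pi|\kappa_aF_\pi|,\qquad\ov(a,a';z)=\sum_\pi\big|\kappa_aF_\pi\cap z\kappa_{a'}F_\pi\big|,\qquad\Omega_a=\ov(a,a^*;1).
\]
Then $\Omega_a=\Omega_{a^*}\leq W_a$. We call $(a,a';z)$ \emph{aligned} if $a'=a^*$ and the time of $z$ is divisible by $3$.

The point of these definitions is that $\kappa_aF_\pi$ and $\kappa_{a^*}F_\pi$ share the large product $\kappa_a\kappa_{a^*}$ when $\pi=\{a,a^*\}$, and that no other overlap between different strands is as large.

\begin{lemma}\label{lem:overlap}
There is a constant $C_1$, independent of $k$, such that the following hold when $M$ is large in terms of $k$. We have $\Omega_a\geq k^2$ for every event $a$. If $\gamma_a$ and $z\gamma_{a'}$ lie in different classes modulo $3$, then
\begin{itemize}
\item[(i)] $\ov(a,a';z)\leq C_1k$ if $(a,a';z)$ is not aligned;
\item[(ii)] $\ov(a,a';z)\leq\Omega_a-k^2+C_1k$ if $(a,a';z)$ is aligned and $z\neq1$.
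\end{itemize}
\end{lemma}

\begin{proof}
Replace the power of $y$ at the $i$th free point of $e$ by a new variable $t_{e,i}$. Then
\[\kappa_e=\kappa_e^0+P\sum_ix^{j_{e,i}}t_{e,i},\]
where $j_{e,i}$ is the time of that point and $\kappa_e^0\in R$ comes from the two half-flights. Each half-flight is a sum of two geometric series, each of which is turned into a monomial by one factor of $P$. So, as a polynomial in the new variables, $\kappa_e$ has at most $k+2$ terms, and each coefficient has weight at most $C_2=2^{|\Phi|+1}$.

For large $M$, substituting back is injective on the finite set of quotients of two monomials that occur in the products $\kappa_a\kappa_b$. A non-empty overlap $\kappa_a\kappa_b\cap z\kappa_{a'}\kappa_{b'}$ therefore determines a unique lift of $z$ to such a quotient, and its size can be computed before substitution. We work before substitution from now on.

The polynomials $\kappa_a\kappa_e$ and $\kappa_a\kappa_{e^*}$ are disjoint, as they lie in different classes modulo $3$. Hence $\ov(a,a';z)$ is a sum of boundedly many terms
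\[|\kappa_a\kappa_b\cap z\kappa_{a'}\kappa_{b'}|,\qquad b,b'\in\pi.\]
We consider such a term. Implied constants are independent of $k$.

If $a=b$ or $a'=b'$, then one of the two products is a square. In characteristic two it has weight at most $C_2(k+2)$, so the term is $O(k)$.

Suppose that $a\neq b$ and $a'\neq b'$. The monomials of $\kappa_a\kappa_b$ in the new variables are products $m_am_b$, where $m_e$ is $1$ or some $t_{e,i}$, and their coefficients have weight at most $C_2^2$. If $\{a,b\}\neq\{a',b'\}$, say $b\notin\{a',b'\}$, then $z$ determines the factor $m_b$ of every common monomial. So the term is again $O(k)$.

If $(a',b')=(a,b)$ and the term is non-zero, then the time of $z$ is divisible by $3$. The paths $\gamma_a$ and $z\gamma_{a'}$ would lie in the same class, which is excluded.

The remaining case is $(a',b')=(b,a)$. Then $a'=a^*$, the term is $|Q\cap zQ|$ with $Q=\kappa_a\kappa_{a^*}$, and it vanishes unless $(a,a';z)$ is aligned. This proves (i).

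Each of the at least $k^2$ monomials $t_{a,i}t_{a^*,i'}$ has as its coefficient in $Q$ a translate of $P^2\neq0$. Hence $\Omega_a\geq|Q|\geq k^2$. If $z$ involves a new variable, then either $Q\cap zQ$ is empty, or $z$ determines $m_a$ or $m_{a^*}$ for every common monomial. In both cases $|Q\cap zQ|=O(k)$. If $z\neq1$ involves only $x$ and $y$, then each of those $k^2$ coefficients loses a monomial in the intersection, since no non-empty finite subset of $\Z^2$ is invariant under $z$. In this case $|Q\cap zQ|\leq|Q|-k^2$. Adding the other terms proves (ii).
\end{proof}

Fix $k$ with $k^2-5C_1k\geq1$, and then fix $M$. Let $\omega\geq5$ bound the absolute values of the $x$-exponents of $P$ and of all the $\kappa_aF_\pi$, and put $T=10\omega$. In a legal function, two occurrences on the same strand have times more than $4\omega$ apart.

\subsection{The height model}

For $\sigma\in\Sigma$, define
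\[
\mult(\sigma)=\begin{cases}|\sigma|/2+W_a-\Omega_a-[a\text{ is marked}]&\text{if $\sigma$ is the first step of an event $a$,}\\|\sigma|/2&\text{otherwise.}\end{cases}
\]
This is a non-negative integer, because steps of events are even and non-zero. The polynomials of our model are
\begin{itemize}
\item[(a)] $\Lambda$ copies of the list in Lemma \ref{lem:penalty},
\item[(b)] two copies of $PF_\pi$ for each pair of partners $\pi$,
\item[(c)] $\mult(\sigma)$ copies of $1+x^3y^\sigma$ for each $\sigma\in\Sigma$.
\end{itemize}
Let $c''=2\sum_\sigma\mult(\sigma)$ and $c_0=\Lambda c'+c''$. Let $\eta_j(h)+c''$ be the sum of $\min(\|\delta_j\|,C)$ and the contributions of (b) and (c) in column $j$. For $h$ of period $\ell$, this gives
\begin{equation}\label{eq:energy}
E(h)-c_0\ell=\sum_{j=1}^\ell\big(\Lambda\Pi_j(h)+\eta_j(h)\big).
\end{equation}
The quantity $\eta_j(h)$ is bounded, is at least $-c''$, and depends only on the values of $h$ within a bounded distance of $j$. None of these bounds involves $\Lambda$.

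\begin{lemma}\label{lem:legal}
There is a constant $C_3$ with the following property. Let $h$ be legal and let $J\subset\Z$ be a finite interval. Let $U$ and $Y$ be the numbers of unmatched occurrences and of marked occurrences with time in $J$. Then
\[\sum_{j\in J}\eta_j(h)\geq2U+2Y-C_3.\]
If $U=0$, then this sum differs from $2Y$ by at most $C_3$.
\end{lemma}

\begin{proof}
Multiplication by $P$ acts on each strand separately, and each column of $Pv_h$ depends on fewer than $T$ consecutive steps. If these steps include a step of an occurrence $(a,z)$, then the column agrees with that of $z\kappa_a$. Otherwise it is zero. Hence
\[Pv_h=\sum_{(a,z)}z\kappa_a,\]
summed over all occurrences.

Fix $\pi$. Only two strands contribute to a given column of $F_\pi Pv_h$, and each contributes through at most one occurrence. So every monomial lies in at most two of the sets $z\kappa_aF_\pi$, and inclusion--exclusion stops at pairs.

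Let $\mathcal O$ be the set of occurrences with time in $J$. For two distinct occurrences $O=(a,z)$ and $O'=(a',z')$, write $\ov(O,O')=\ov(a,a';z'z^{-1})$, and call the pair aligned if $(a,a';z'z^{-1})$ is. Up to a bounded error at the ends of $J$, the polynomials (b) contribute
\[2\sum_{(a,z)\in\mathcal O}W_a-4\sum_{\{O,O'\}\subset\mathcal O}\ov(O,O').\]
The polynomials (c) and the term $\min(\|\delta_j\|,C)$ contribute $c''+|\delta_j|-2\mult(\delta_j)$ in column $j$. Altogether, up to a bounded error,
\[
\sum_{j\in J}\eta_j(h)=2Y+2G,\qquad\text{where }G=\sum_{(a,z)\in\mathcal O}\Omega_a-2\sum_{\{O,O'\}\subset\mathcal O}\ov(O,O').
\]
It remains to show that $G\geq U$, and that $G=0$ when $U=0$.

Say that $O$ and $O'$ \emph{interact} if $\ov(O,O')>0$. Their times then differ by at most $2\omega$. So an occurrence interacts with no occurrence on its own strand, and with at most one on each other strand. It belongs to at most one aligned interacting pair, because alignment determines the strand of the other member.

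Suppose that $O$ is matched with $O'$ and also interacts with $O''\neq O'$. Then $O''$ lies on the third strand, and the pair $\{O,O''\}$ is not aligned. Moreover $O''$ is unmatched. Indeed, its match would lie on the strand of $O$ or of $O'$, within time $2\omega$ of it, and would therefore equal $O$ or $O'$.

We can now evaluate $G$ using Lemma \ref{lem:overlap}.
\begin{itemize}
\item A matched pair contributes $2\Omega_a-2\Omega_a=0$.
\item Any other aligned interacting pair consists of two unmatched occurrences, and contributes at least $2(k^2-C_1k)$.
\item Each remaining unmatched occurrence contributes $\Omega_a\geq k^2$.
\item An interacting pair that is not aligned contains an unmatched occurrence. There are at most $2U$ such pairs, and each lowers $G$ by at most $2C_1k$.
\end{itemize}
Thus $G\geq U(k^2-5C_1k)\geq U$, and $G=0$ if $U=0$.
\end{proof}

\begin{lemma}\label{lem:energy}
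For a suitable computable $\Lambda$, every height function $h$ of period $\ell$ satisfies the following. If $h$ is legal and all its occurrences are matched, then $E(h)=c_0\ell+2Y$, where $Y$ is the number of marked occurrences per period. Otherwise $E(h)\geq c_0\ell+2$.
\end{lemma}

\begin{proof}
If $h$ is legal, apply Lemma \ref{lem:legal} to an interval made of many periods, divide by the number of periods, and use \eqref{eq:energy}.

Otherwise there are $D\geq1$ indices $j$ per period with $\Pi_j(h)>0$. Let $J$ be the interval strictly between two consecutive such indices. Conditions (L1) and (L2) hold throughout $J$, so $h|_J$ extends to a legal function. To see this, complete on each strand any event that is cut by an end of $J$, and then continue by flights forever in both directions. The values of $\eta_j$ for $h$ and for this extension agree, except within a bounded distance of the ends of $J$. By Lemma \ref{lem:legal} there is therefore a constant $C_4\geq0$, independent of $\Lambda$, with $\sum_{j\in J}\eta_j(h)\geq-C_4$. Now \eqref{eq:energy} gives
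\[E(h)-c_0\ell\geq D(\Lambda-c''-C_4),\]
and we take $\Lambda=c''+C_4+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heights}]
Lemma \ref{lem:energy} shows that we have constructed a height model. For integer-valued $h$ we have $E^*(h)\geq E(h)$, with equality if $h$ is legal. Put $T_0=3T+3k+11$.

(i) Take a $T_0$-spaced run of period $\ell$. Since $3\nmid\ell$, translation by $\ell$ permutes the tracks transitively, so every track has infinitely many collisions in both directions. To each stretch of track $i$ between two consecutive collisions on that track, assign a residue modulo $6$ that is congruent to $i$ modulo $3$. Do this so that translation by $\ell$ adds $\ell$ to the residue, which is possible because translation acts freely on stretches.

Each stretch now determines a flight. At a collision with point $z$, the rule and the four adjacent residues, taken relative to the time of $z$, determine a pair of partners $e,e^*$. The paths $z\gamma_e$ and $z\gamma_{e^*}$ join the incoming flights to the outgoing ones. By the choice of $T_0$, at least $T$ steps of each flight remain between consecutive events. We obtain a legal function of period $\ell$ in which all occurrences are matched and $t$ occurrences per period are marked. By Lemma \ref{lem:energy}, $\ex(\ell)\leq2t$.

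(ii) Let $h\colon\Z\to\Z$ have period $\ell$ and satisfy $E^*(h)\leq c_0\ell+1$. By Lemma \ref{lem:energy}, $h$ is legal, all its occurrences are matched, none is marked, and $E^*(h)=c_0\ell$.

The three strands are horizontal translates of each other, and all steps are even. After adding a constant we may thus assume that $h$ takes even values. If there were no occurrence, each strand would be a flight, with steps alternating between two distinct values. This is impossible, because the sequence of steps along a strand has the odd period $\ell$. So every strand has infinitely many occurrences in both directions, and between consecutive ones it follows the flight of a signal.

Any two matched pairs have a strand in common, so their times are different. Order the matched pairs by time, and regard them as collisions and the strands as tracks. By the definition of $\gamma_e$, the signals entering and leaving each collision obey its rule. This is a run of period $\ell$ and toll $0$.
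\end{proof}

\section{Register programs and the distance}\label{sec:programs}

In this section we make three signals operate an integer register, and deduce the results stated in the introduction.

\begin{definition}
A \emph{register program} is a finite directed graph whose edges, called \emph{instructions}, carry labels $(\mu,\nu,\lambda)\in\mathbb Q_{>0}\times\Z\times\Z_{\geq0}$. Such an instruction can be applied to a positive integer $X$ if $\mu X$ is an integer and $\mu X+\nu>0$. It then produces $\mu X+\nu$, and takes time $(1+\mu)X+\lambda$.

A \emph{closed computation} is a non-empty closed walk together with an initial value, such that the instructions can be applied in turn and restore that value. Its \emph{duration} is the total time taken. It is \emph{$T$-large} if $X\geq T$ and $\mu X\geq T$ at every instruction.
\end{definition}

\begin{theorem}\label{thm:simulation}
From a register program one can compute coprime $f,g\in R$ and positive integers $n,c,q,T_0$ such that, for every $\ell>1$ coprime to $q$,
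\begin{itemize}
\item[(i)] $d_{f,g}(n\ell)$ is $c\ell$ or $c\ell+2$;
\item[(ii)] if $d_{f,g}(n\ell)=c\ell$, then there is a closed computation of duration $\ell$;
\item[(iii)] if there is a $T_0$-large closed computation of duration $\ell$, then $d_{f,g}(n\ell)=c\ell$.
\end{itemize}
\end{theorem}

\begin{proof}
Add to the program a new vertex with a single loop $I_*$, labelled $(1,0,1)$. Write $(\mu_I,\nu_I,\lambda_I)$ for the label of an instruction $I$. Choose a positive integer $V$ such that $V(1-\mu_I)/(1+\mu_I)$ is an integer for every $I$.

Our signal machine has a type $\mathsf{top}$ of slope $0$. For each instruction $I$ it has types $\mathsf{up}_I$, $\mathsf{down}_I$ and $\mathsf{bot}_I$, of slopes $V$, $-V$ and $V(1-\mu_I)/(1+\mu_I)$ respectively. We think of a ball bouncing between two walls. The rules are
\begin{align*}
(\mathsf{up}_I,\mathsf{top})&\to(\mathsf{down}_I,\mathsf{top})&&\text{with shift }(0,0),\\
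(\mathsf{down}_I,\mathsf{bot}_I)&\to(\mathsf{up}_{I'},\mathsf{bot}_{I'})&&\text{with shift }(\lambda_I,-V\nu_I),
\end{align*}
where $I'$ is any instruction that starts at the vertex where $I$ ends. We also include each rule with its two outputs exchanged. The rules of the second kind with $I=I_*$ are marked.

Suppose that the top wall is at height $0$, and that $\mathsf{up}_I$ and $\mathsf{bot}_I$ pass through $(t,-VX)$. Then the ball meets the top wall at $(t+X,0)$, and next meets the bottom wall at $(t+(1+\mu_I)X,\,-V\mu_IX)$. After the shift, the new signals pass through
\begin{equation}\label{eq:bounce}
\big(t+(1+\mu_I)X+\lambda_I,\ -V(\mu_IX+\nu_I)\big).
\end{equation}
So one bounce carries out the instruction $I$ and takes the prescribed time.

Let $3\nmid\ell$. We claim that every run of period $\ell$ gives a closed computation of duration $\ell$. Each rule preserves the numbers of balls, top walls and bottom walls. Every track has infinitely many collisions, so every signal is eventually replaced. There is a ball, and it must collide alternately with top walls and bottom walls. Hence there is exactly one signal of each of the three kinds. The height of the top wall never changes, and we may take it to be $0$. Collision times are integers and strictly increase, so in each bounce $X$ is an integer and $\mu_IX$ is a positive integer. By \eqref{eq:bounce}, one period of the run is a closed computation of duration $\ell$. If the toll is $0$, this computation belongs to the original program.

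Conversely, repeat a $T$-large closed computation of duration $\ell$ in both directions. This gives a $T$-spaced sequence of collisions, and it remains to assign tracks. Start with the top wall, the ball and the bottom wall on tracks $(0,\ell,2\ell)$. Use the rules with exchanged outputs in the two collisions of the first instruction of each period, and nowhere else. After one period the tracks are $(\ell,2\ell,0)$, which is the initial assignment shifted by $\ell$. So we have a run of period $\ell$, whose toll is the number of uses of $I_*$.

Now apply Theorem \ref{thm:heights} and then Theorem \ref{thm:code}, and multiply $q$ by all the primes up to $2T_0$. Let $\ell>1$ be coprime to $q$. Then $\ell=2X+1$ with $X\geq T_0$, so a single application of $I_*$ is a $T_0$-large closed computation of duration $\ell$. The corresponding run has toll $1$. Hence $\ex(\ell)\leq2$, and $d_{f,g}(n\ell)=c\ell+\ex(\ell)$. Statements (i) and (ii) now follow from Theorem \ref{thm:heights}(ii), and statement (iii) from Theorem \ref{thm:heights}(i).
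\end{proof}

\subsection{A family with no closed formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the program consisting of a cycle of two instructions, labelled $(1,0,0)$ and $(1,0,3)$. The value $X$ never changes, and the closed computations with value $X$ have as durations the positive multiples of $4X+3$. Apply Theorem \ref{thm:simulation}, and multiply $q$ by all the primes up to $4T_0+3$.

Let $\ell>1$ be coprime to $q$. If $d_{f,g}(n\ell)=c\ell$, then $\ell$ has a divisor $4X+3$, and hence a prime factor congruent to $3$ modulo $4$. Conversely, if $\ell$ has a prime factor $4X+3$, then $X>T_0$, and so $d_{f,g}(n\ell)=c\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noformula}]
Suppose that $d_{f,g}$ eventually agrees with a polynomial on each residue class modulo $m$. Then $d_{f,g}(n\ell)-c\ell$ agrees with a single polynomial for all large $\ell\equiv1\pmod{4qm}$. Take a prime $p\equiv3\pmod4$ that does not divide $qm$. The progression contains infinitely many multiples of $p$, and the polynomial vanishes at the large ones. By Dirichlet's theorem the progression also contains infinitely many primes, and the polynomial equals $2$ at the large ones. This contradiction proves (i).

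A function of one variable with semilinear graph is eventually linear on each residue class of some modulus, so (ii) follows.

The series in (iii) has integer coefficients, which are at most $2L^2$ and are infinitely often non-zero. Its radius of convergence is therefore $1$. The P\'olya--Carlson theorem \cite{Carlson} states that an integer power series with radius of convergence $1$ either has the unit circle as a natural boundary, or has the form $a(z)/(1-z^m)^{m'}$ with $a$ a polynomial. The second alternative contradicts (i).
\end{proof}

\subsection{Undecidability}

A \emph{two-counter machine} has finitely many states, one of which is halting. Every other state either increments a counter and moves to a given state, or tests a counter, decrements it if it is non-zero, and branches on the outcome. It is undecidable whether such a machine halts when started with both counters at zero \cite[Chapter 14]{Minsky}.

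\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
For a prime $p$, the instructions $(p,0,0)$ and $(1/p,0,0)$ multiply and divide by $p$. A \emph{$p$-test} consists of $p-1$ parallel paths, one for each $0<a<p$, with successive labels
\[(1,-a,0),\qquad(1/p,0,0),\qquad(p,a,0).\]
It leaves the value $X$ unchanged. It can be passed only if $p\nmid X$, and it can be passed whenever $p\nmid X$ and $X>p$.

Given a two-counter machine, we build a register program with a vertex for each state and two further vertices, $\mathsf{start}$ and $\mathsf{erase}$. The counters are the exponents of $2$ and $3$ in $X$.
\begin{itemize}
\item A $2$-test, a $3$-test and a $5$-test lead in succession from $\mathsf{start}$ to the initial state.
\item Increments, decrements and zero branches become multiplications, divisions and tests for the relevant prime. Each is followed by a multiplication by $5$.
\item The halting state has two loops, labelled $(5,0,0)$ and $(5,0,1)$, and an edge $(1,0,0)$ to $\mathsf{erase}$.
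\item The vertex $\mathsf{erase}$ has loops that divide by $2$, $3$ and $5$, and an edge $(1,0,0)$ to $\mathsf{start}$.
\end{itemize}
Let $f,g,n,c,q,T_0$ be given by Theorem \ref{thm:simulation}.

Every closed computation visits $\mathsf{start}$. Otherwise it either stays at $\mathsf{erase}$, where the value strictly decreases, or avoids $\mathsf{erase}$, in which case the exponent of $5$ strictly increases from each state to the next. After leaving $\mathsf{start}$ the computation simulates the machine from zero counters, and it can return only through the halting state. So if the machine does not halt, there is no closed computation, and $d_{f,g}(n\ell)=c\ell+2$ for all $\ell>1$ coprime to $q$.

Suppose that the machine halts. Begin at $\mathsf{start}$ with a value $X_0\equiv1\pmod{30}$ such that $X_0\geq5T_0+5$. Simulate the machine, make $q$ loops at the halting state, divide back down to $X_0$, and return to $\mathsf{start}$. This closed computation is $T_0$-large. The choice between the two loops does not affect the values, and lets us add any number from $0$ to $q$ to the duration. We can therefore arrange that the duration $\ell>1$ is congruent to $1$ modulo $q$, and then $d_{f,g}(n\ell)=c\ell$.

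Thus the formula $d_{f,g}(n\ell)=c\ell+2$ holds for all $\ell>1$ coprime to $q$ if and only if the machine does not halt.
\end{proof}

\end{document}
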